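\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal O}
\newcommand{\QQ}{\mathbb Q}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Hopf algebras of prime dimension via characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ng and Wang that there are only three
Hopf algebras of dimension $p$ over an algebraically closed field of
characteristic $p$. The regular character has square zero, so the character
algebra is local, and one count of composition factors leaves two elementary
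cases. Integrals, the Nichols--Zoeller theorem and the order of the antipode
play no role. We also shorten the proof by Guo, Li and Lu of the classification
in all other characteristics, which contains the second theorem of Ng and Wang.
\end{abstract}

\maketitle

\section*{Introduction}
This note gives an elementary proof of the classification of Hopf algebras whose
dimension is the characteristic of the ground field. The subject starts with a
conjecture of Kaplansky \cite{Kap}, settled by Zhu \cite{Zhu}: over an
algebraically closed field of characteristic zero, the only Hopf algebra of
prime dimension $p$ is the group algebra of the cyclic group $C_p$. In
characteristic $p$ two more examples appear, and the main theorem of Ng and Wang
\cite[Theorem 2.1]{NW} says that there are no others.

\begin{thm}\label{T:NW}
Over an algebraically closed field of characteristic $p$, the Hopf algebras of
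dimension $p$ are the group algebra of $C_p$ and the restricted enveloping
algebras of the two one-dimensional restricted Lie algebras.
\end{thm}

To our knowledge the proof in \cite{NW} is the only one available, and it is
quoted for this case in the recent paper \cite{GLL}. It combines the
Nichols--Zoeller theorem \cite{NZ}, Radford's formula for $S^4$ \cite{Rad}, the
fact that a semisimple and cosemisimple Hopf algebra has invertible dimension
\cite{EG}, a study of $S^2$ on projective modules, and the classification of
connected Hopf algebras of dimension $p$ \cite{Wang}. Our proof uses none of
these. Apart from the definitions and basic facts on finite-dimensional
algebras, it needs only the freeness of the module $H\otimes V$.

The closest earlier argument is that of Zhen, Liu and Yu \cite{ZLY}, who treat
products of two primes in characteristic zero. They show that multiplication by
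a character has trace divisible by the dimension. From this they derive, by
Newton's identities, a congruence for a sum of composition multiplicities, and
they play it against a dimension count. We use the same count. The new point is
that in characteristic $p$ the congruence follows at once from $\chi_H^2=0$, and
that no preliminary reduction by structure theory is needed.

Ng and Wang also showed that $\kk[C_p]$ is the only example in positive
characteristic $q<p$ when $q=2$ or $p<4q$ \cite[Theorem 2.4]{NW}. The case $q>p$
is in \cite{EG}. Etingof \cite{Et} improved the bound $4q$, and Guo, Li and Lu
\cite{GLL} removed it by means of a cyclic trace formula. So that both theorems
of \cite{NW} are covered, we include a shortened version of their proof. There
the result and the strategy are theirs, and our contribution is a quicker proof
of the formula.

Section 1 contains three short lemmas. Section 2 opens with the proof of Theorem
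\ref{T:NW}, and then turns to the other characteristics, on which that proof
does not depend. For the basic notions see \cite{Mo}.

\section{Preliminary}
Throughout, $\kk$ is an algebraically closed field and $H$ is a
finite-dimensional Hopf algebra over $\kk$, with comultiplication
$\Delta(h)=h_{(1)}\otimes h_{(2)}$, counit $\varepsilon$ and antipode $S$. We
identify $H^{**}$ with $H$, so that everything said about $H$ applies to $H^*$.
Modules are finite-dimensional left modules. We write $\kk$ for the trivial
module, $H$ for the regular module, $\Irr(H)$ for the set of simple modules up to
isomorphism, and $[M:V]$ for the multiplicity of $V\in\Irr(H)$ in a composition
series of $M$.

The \emph{character} $\chi_V\in H^*$ of an $H$-module $V$ sends $h$ to its trace
on $V$. Characters add along composition series, $\chi_\kk=1$, and
$\chi_{V\otimes U}=\chi_V\chi_U$. Hence they span a subalgebra
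$R(H)\subseteq H^*$. By Wedderburn's theorem, $H$ maps onto
$\prod_{V\in\Irr(H)}\End_\kk(V)$. Therefore the characters of the simple modules
form a basis of $R(H)$, and
\begin{equation}\label{E:Wed}
\sum_{V\in\Irr(H)}(\dim V)^2\le\dim H .
\end{equation}
In particular, if $|\Irr(H^*)|=\dim H$, then all simple $H^*$-modules are
one-dimensional. Their characters then form a basis of $H$ consisting of
group-like elements, so $H$ is a group algebra.

Our first lemma is standard. Its use for the regular character goes back to
Larson and Radford \cite{LR}.

\begin{lem}\label{L:free}
For every $H$-module $V$, the module $H\otimes V$ is free of rank $\dim V$. Hence
$\chi_H\chi_V=(\dim V)\chi_H$.
\end{lem}
\begin{proof}
The map $h\otimes v\mapsto h_{(1)}\otimes h_{(2)}v$ carries the action on the
first factor to the diagonal action. Its inverse is
$h\otimes v\mapsto h_{(1)}\otimes S(h_{(2)})v$.
\end{proof}

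The next lemma is the key step. It takes the place of
\cite[Lemmas 2.1, 3.3 and 3.4]{ZLY} in characteristic $p$.

\begin{lem}\label{L:local}
Suppose $\dim H=\operatorname{char}\kk=p$. Then $\chi_V-(\dim V)1$ is a nilpotent
element of $H$ for every $H^*$-module $V$.
\end{lem}
\begin{proof}
By Lemma \ref{L:free}, $\chi_H^2=p\chi_H=0$ in $H^*$. So $\chi_H$ has trace zero
on every $H^*$-module $V$, that is,
\[
\chi_H(\chi_V)=\chi_V(\chi_H)=0 .
\]
Thus $\chi_H$ vanishes on the subalgebra $R(H^*)\subseteq H$. If $e\in R(H^*)$ is
an idempotent, then $\dim eH=\chi_H(e)=0$ in $\kk$. Hence $\dim eH$ is $0$ or
$p$, and $e$ is $0$ or $1$. A finite-dimensional algebra with no other
idempotents is local, and its maximal ideal is nilpotent. For $R(H^*)$ this ideal
is the kernel of $\varepsilon$, and $\varepsilon(\chi_V)=\dim V$.
\end{proof}

The last lemma is also well known.

\begin{lem}\label{L:prim}
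If $\dim H>1$ and $\Irr(H^*)=\{\kk\}$, then $H$ has a nonzero primitive element.
\end{lem}
\begin{proof}
The augmentation ideal $J$ of $H^*$ is its radical, so it is nilpotent. As
$J\ne0$, we have $J^2\neq J$. Choose $0\ne x\in H$ annihilated by
$\kk\varepsilon+J^2$. For $f,g\in H^*$, evaluating
$(f-f(1)\varepsilon)(g-g(1)\varepsilon)\in J^2$ at $x$ gives
$(fg)(x)=f(x)g(1)+f(1)g(x)$. This says that $\Delta(x)=x\otimes1+1\otimes x$.
\end{proof}

\section{Main results}
We can now prove Theorem \ref{T:NW}, in the following explicit form.

\begin{thm}[Ng--Wang]\label{T:main}
Suppose that $\kk$ is algebraically closed of characteristic $p$ and that
$\dim H=p$. Then, up to isomorphism, $H$ is
\begin{enumerate}
\item the group algebra $\kk[C_p]$, or
\item $\kk[x]/(x^p)$ with $x$ primitive, or
\item $\kk[x]/(x^p-x)$ with $x$ primitive.
\end{enumerate}
\end{thm}
\begin{proof}
Put $r=|\Irr(H^*)|$.

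Suppose first that $r\ge2$. Let $V$ be a nontrivial simple $H^*$-module of least
dimension $d$. By Lemma \ref{L:local}, left multiplication by $d1-\chi_V$ on
$R(H^*)$ is nilpotent, so it has trace zero. Computing this trace in the basis of
simple characters, we find that $p$ divides the integer
\[
t=\sum_{U\in\Irr(H^*)}\bigl(d-[V\otimes U:U]\bigr).
\]
Every term lies between $0$ and $d$, because $\dim(V\otimes U)=d\dim U$, and the
term for $U=\kk$ equals $d$. Hence $p\le t\le rd$. On the other hand,
\eqref{E:Wed} gives
\[
p\ \ge\ 1+(r-1)d^2\ =\ rd+(d-1)\bigl((r-1)d-1\bigr)\ \ge\ rd .
\]
So $rd=p$. Since $p$ is prime and $r\geq2$, we get $r=p$. As noted after
\eqref{E:Wed}, $H$ is then a group algebra, which is case (1).

Now suppose that $r=1$. Let $x\ne0$ be a primitive element, given by Lemma
\ref{L:prim}, and let $F=\sum_i a_iX^i$ be its minimal polynomial, of degree
$m\le p$. Since $\varepsilon(x)=0$, the element $x$ is not a scalar, so $m\ge2$.
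The polynomial $F(X+Y)-F(X)-F(Y)$ has degree less than $m$ in each variable. It
vanishes at $(x\otimes1,1\otimes x)$, because $F(\Delta x)=0$. The elements
$x^i\otimes x^j$ with $0\le i,j<m$ are linearly independent, so this polynomial
is zero. Its constant term and its coefficients of $XY^{i-1}$ give $a_0=0$ and
$ia_i=0$ for $i\ge2$. Therefore $m=p$ and $F=X^p+a_1X$, so $H=\kk[x]$ has the
single relation $F(x)=0$. If $a_1=0$ we are in case (2). Otherwise we replace $x$
by $bx$, where $b^{p-1}a_1=-1$, and obtain case (3).
\end{proof}

The rest of the paper concerns characteristic $q\ne p$ and follows \cite{GLL}.
Here a trace in $\kk$ carries no information modulo $p$, so traces have to be
lifted to characteristic zero. Let $\kk=\overline{\mathbb F}_q$, and let $\OO$ be
its ring of Witt vectors. This is a discrete valuation ring of characteristic
zero with maximal ideal $q\OO$ and residue field $\kk$. Each $\mu\in\kk^\times$
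lifts to a unique root of unity $[\mu]\in\OO$ of the same order
\cite[Chapter II]{Se}, and we put $[0]=0$. The \emph{Brauer trace} $\Br(T)$ of an
operator $T$ over $\kk$ is the sum of $[\mu]$ over its eigenvalues $\mu$, with
multiplicity. A bar denotes reduction modulo $q$.

The following congruence is classical. It is the untwisted case of
\cite[Lemma 3.1]{GLL}.

\begin{lem}\label{L:cong}
If $T$ is a square matrix over $\OO$, of any size, and $m=q^a$, then
$\tr(T^m)\equiv\Br(\overline T^{\,m})\pmod{q^{a+1}}$.
\end{lem}
\begin{proof}
After conjugation we may assume that $\overline T$ is upper triangular. Write
$\tr(T^m)=\sum T_{i_1i_2}T_{i_2i_3}\cdots T_{i_mi_1}$ and group the words
$i_1\cdots i_m$ into orbits under rotation. An orbit of size $q^b>1$ contributes
$q^bw^{q^{a-b}}$, where $w$ is the product over one period. Some factor of $w$
lies below the diagonal, so $w\in q\OO$. As $b+q^{a-b}\ge a+1$, the contribution
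is divisible by $q^{a+1}$. The constant words contribute $\sum_iT_{ii}^m$, and
$T_{ii}\equiv[\overline T_{ii}]\pmod q$ implies
$T_{ii}^m\equiv[\overline T_{ii}]^m\pmod{q^{a+1}}$.
\end{proof}

Suppose that $q\nmid N=\dim H$. By Lemma \ref{L:free} for $H^*$, the element
$e=N^{-1}\chi_{H^*}\in H$ is an idempotent, and $\varepsilon(e)=1$. For dual bases
$(h_i)$ of $H$ and $(h^i)$ of $H^*$, put
\[
W=\sum_i h_i\otimes h^i\in H\otimes H^* .
\]
This element has inverse $\sum_iS(h_i)\otimes h^i$. It acts on $X\otimes Y$
whenever $X$ is an $H$-module and $Y$ is an $H^*$-module. Let $\tau$ be the shift
$x_1\otimes\cdots\otimes x_n\mapsto x_2\otimes\cdots\otimes x_n\otimes x_1$ on
$X^{\otimes n}$.

The next lemma is \cite[Theorem 2.1]{GLL}, which extends a formula of \cite{KSZ}.
The matrices $Q$ and $T$ below and the identity \eqref{E:grid} are also taken
from \cite{GLL}. We observe that $Q$ is itself an $m$-th power. This makes their
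passage to $X^{\otimes nm}$, their twisted trace congruence and their analysis of
fixed words unnecessary.

\begin{lem}\label{L:cyc}
Let $X$ be an $H$-module and let $n\ge1$ be prime to $q$. Then $\tau$ preserves
$eX^{\otimes n}$, and
\[
\Br(W^n\mid X\otimes H^*)=N\Br(\tau\mid eX^{\otimes n}).
\]
\end{lem}
\begin{proof}
Take $m=q^a$ with $m\equiv1\pmod n$. Lift the matrices of $h_i$ on $X$ and of
$h^i$ on $H^*$ arbitrarily to matrices $A_i$ and $B_i$ over $\OO$, and put
\begin{align*}
Q&=\sum (A_{i_1}\cdots A_{i_m})\otimes B_{i_1}\otimes\cdots\otimes B_{i_m},\\
T&=\sum \tr(B_{i_1}\cdots B_{i_n})\,A_{i_1}\otimes\cdots\otimes A_{i_n}.
\end{align*}
Then $\overline Q$ is the action of $W$ on $X\otimes(H^*)^{\otimes m}$, and
$\overline T$ is the action of $\chi_{H^*}=Ne$ on $X^{\otimes n}$. By cyclicity of
the trace, $T$ commutes with $\tau$. This proves the first assertion, and also
$(\tau T)^m=\tau T^m$. Since
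$\tr(\tau(C_1\otimes\cdots\otimes C_n))=\tr(C_1\cdots C_n)$ for any matrices
$C_u$, expanding the powers gives
\begin{equation}\label{E:grid}
\tr(Q^n)=\sum_{(i_{uv})}\tr\Bigl(\prod_{u=1}^nA_{i_{u1}}\cdots A_{i_{um}}\Bigr)
\prod_{v=1}^m\tr(B_{i_{1v}}\cdots B_{i_{nv}})=\tr\bigl((\tau T)^m\bigr),
\end{equation}
where the sum runs over all $n\times m$ arrays of indices.

Let $W_v$ be $\sum_iA_i\otimes B_i$ acting on the first factor and on the $v$-th
of the remaining $m$ factors. Let $\sigma$ permute those $m$ factors cyclically,
so that $\sigma W_v\sigma^{-1}=W_{v+1}$. Then
\[
Q=W_1W_2\cdots W_m=(W_1\sigma)^m .
\]
So both ends of \eqref{E:grid} are traces of $m$-th powers, and Lemma
\ref{L:cong} gives
\[
\Br(\overline Q^{\,n})\equiv\Br\bigl(\tau\overline T^{\,m}\bigr)\pmod{q^{a+1}} .
\]
The left side is $N^{m-1}\Br(W^n\mid X\otimes H^*)$, because $(H^*)^{\otimes m}$
is free of rank $N^{m-1}$. The right side is
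$[\overline N]^m\Br(\tau\mid eX^{\otimes n})$, and
$[\overline N]^m\equiv N^m\pmod{q^{a+1}}$. As $N$ is a unit in $\OO$, the asserted
formula holds modulo $q^{a+1}$. Since $a$ can be taken arbitrarily large, it
holds in $\OO$.
\end{proof}

The deduction of the next theorem condenses \cite[Section 4]{GLL}.

\begin{thm}[Guo--Li--Lu]\label{T:other}
If $H$ has prime dimension $p$ over an algebraically closed field $\kk$ of
characteristic different from $p$, then $H\cong\kk[C_p]$.
\end{thm}
\begin{proof}
For fixed $p$, the assertion that every Hopf algebra structure on $\kk^p$ has a
basis of group-like elements is a first-order sentence. Such a sentence depends
only on the characteristic of the algebraically closed field, and it holds in
characteristic zero if it holds in all large characteristics \cite[\S2.2]{Ma}.
So we may assume $\kk=\overline{\mathbb F}_q$ with $q\ne p$.

We first check that $s=\dim eH$ is prime to $p$. Otherwise $e=1$, since $e\ne0$.
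Lemma \ref{L:free} then gives $\chi_Y=(\dim Y)1$ for every $H^*$-module $Y$, so
$\Irr(H^*)=\{\kk\}$. By Lemma \ref{L:prim} there is a primitive $x\ne0$ in $H$,
and $(\partial f)(h)=f(hx)$ defines a derivation $\partial$ of $H^*$. Left
multiplication by $\partial f$ is the commutator of $\partial$ with left
multiplication by $f$. Hence $0=\chi_{H^*}(\partial f)=p\,f(x)$ for all
$f\in H^*$, a contradiction.

Write the least common multiple of the orders of the eigenvalues of $W$ on
$H\otimes H^*$ as $np^c$, with $n$ prime to $pq$. We claim that $c\ge1$. By Lemma
\ref{L:cyc}, $\Br(W\mid H\otimes H^*)=ps$. If $c=0$, the automorphism
$\zeta_n\mapsto\zeta_n^p$ of the cyclotomic field $\QQ(\zeta_n)$ shows that $W^p$
has the same Brauer trace. The lemma then gives
$\Br(\tau\mid eH^{\otimes p})=s$. But the left side is a sum of
$\dim eH^{\otimes p}=p^{p-1}s$ roots of unity of order dividing $p$. Applying the
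homomorphism $\mathbb Z[\zeta_p]\to\mathbb F_p$ yields $p\mid s$, which is false.

Thus the eigenvalues of $W^n$ are $p^c$-th roots of unity, not all equal to $1$.
Passing to composition factors, we find $X\in\Irr(H)$ and $Y\in\Irr(H^*)$ such
that $W^n$ has an eigenvalue other than $1$ on $X\otimes Y$. Choose such a pair
with $d=\min(\dim X,\dim Y)$ least. Both $W$ and the conclusion of the theorem
are symmetric in $H$ and $H^*$, so we may assume $\dim X=d$. Let $M(\zeta)$ be the
multiplicity of $\zeta$ as an eigenvalue of $W^n$ on $X\otimes H^*$. Since $W$ is
the identity on $X\otimes\kk$, we have $M(1)\ge d\,[H^*:\kk]\geq d$. If
$\zeta\ne1$ is an eigenvalue on $X\otimes Z$ for some $Z\in\Irr(H^*)$, then
Wedderburn's theorem and the choice of $d$ give
\begin{equation}\label{E:mult}
M(\zeta)\ge[H^*:Z]\ge\dim Z\ge d .
\end{equation}

By Lemma \ref{L:cyc}, $\sum_\zeta M(\zeta)[\zeta]$ lies in
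$\QQ(\zeta_{p^c})\cap\QQ(\zeta_n)=\QQ$. The rational linear relations among the
$p^c$-th roots of unity are spanned by the sums over the cosets of the group
$\mu_p$ of $p$-th roots of unity. So $M$ is constant on each set
$\zeta\mu_p\setminus\{1\}$. Consequently there are at least $p$ distinct
eigenvalues, counting $1$. Each has multiplicity at least $d$, and
$\dim(X\otimes H^*)=pd$, so each has multiplicity exactly $d$.

It follows that $[H^*:\kk]=1$ and that $X\otimes\kk$ accounts for all of $M(1)$.
So \eqref{E:mult} applies to every nontrivial simple $Z$, and gives
$[H^*:Z]=\dim Z=d$. Hence equality holds in \eqref{E:Wed} for $H^*$, which is
therefore semisimple. For the left dual $Y^*$ we have
$\Hom_{H^*}(Y^*\otimes Y,\kk)\cong\End_{H^*}(Y)=\kk$, so $\kk$ occurs exactly once
in $Y^*\otimes Y$. Then $d$ divides $d^2-1$, and $d=1$. Thus $|\Irr(H^*)|=p$, and
$H$ is a group algebra.
\end{proof}

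\begin{cor}
Over any field, a Hopf algebra of prime dimension is commutative and
cocommutative.
\end{cor}
\begin{proof}
Both properties can be checked over an algebraic closure, where Theorems
\ref{T:main} and \ref{T:other} apply.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Et} P. Etingof, \emph{Frobenius--Perron dimensions of integral
$\mathbb Z_+$-rings and applications}, arXiv:1812.06556.

\bibitem{EG} P. Etingof and S. Gelaki, \emph{On finite-dimensional semisimple and
cosemisimple Hopf algebras in positive characteristic}, Internat. Math. Res.
Notices (1998), no.~16, 851--864.

\bibitem{GLL} X. Guo, Y. Li and W. Lu, \emph{A cyclic trace formula and the
classification of Hopf algebras of prime dimension}, arXiv:2612.40999.

\bibitem{Kap} I. Kaplansky, \emph{Bialgebras}, Lecture Notes in Mathematics,
University of Chicago, 1975.

\bibitem{KSZ} Y. Kashina, Y. Sommerh\"auser and Y. Zhu, \emph{On higher
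Frobenius--Schur indicators}, Mem. Amer. Math. Soc. \textbf{181} (2006), no.~855.

\bibitem{LR} R. G. Larson and D. E. Radford, \emph{Finite dimensional cosemisimple
Hopf algebras in characteristic $0$ are semisimple}, J. Algebra \textbf{117}
(1988), 267--289.

\bibitem{Ma} D. Marker, \emph{Model theory: an introduction}, Graduate Texts in
Mathematics 217, Springer, 2002.

\bibitem{Mo} S. Montgomery, \emph{Hopf algebras and their actions on rings}, CBMS
Regional Conference Series in Mathematics 82, Amer. Math. Soc., 1993.

\bibitem{NW} S.-H. Ng and X. Wang, \emph{Hopf algebras of prime dimension in
positive characteristic}, Bull. Lond. Math. Soc. \textbf{51} (2019);
arXiv:1810.00476.

\bibitem{NZ} W. D. Nichols and M. B. Zoeller, \emph{A Hopf algebra freeness
theorem}, Amer. J. Math. \textbf{111} (1989), 381--385.

\bibitem{Rad} D. E. Radford, \emph{The order of the antipode of a finite
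dimensional Hopf algebra is finite}, Amer. J. Math. \textbf{98} (1976), 333--355.

\bibitem{Se} J.-P. Serre, \emph{Local fields}, Graduate Texts in Mathematics 67,
Springer, 1979.

\bibitem{Wang} X. Wang, \emph{Connected Hopf algebras of dimension $p^2$},
J. Algebra \textbf{391} (2013), 93--113.

\bibitem{ZLY} X. Zhen, G. Liu and J. Yu, \emph{Hopf algebras of dimension $pq$ are
trivial}, arXiv:2611.39864.

\bibitem{Zhu} Y. Zhu, \emph{Hopf algebras of prime dimension}, Internat. Math.
Res. Notices (1994), no.~1, 53--59.

\end{thebibliography}

\end{document}
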